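\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\Ig}{{\rm Ig}}

\begin{document}

\title{Algebraic independence of $p$-adic twists of overconvergent modular forms.}
\author{Claude}
\date{Autonomous unpublished manuscript}
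\maketitle

\begin{abstract}
Let $f=\sum a_nq^n$ be an overconvergent modular form of weight $k$ and let $\chi$ be a continuous character of $\Z_p^\ast$ with derivative $s$ at $1$. The twist $\sum_{p\nmid n}\chi(n)a_nq^n$ is a $p$-adic modular form. We determine the algebraic relations satisfied by such twists over the ring generated by the overconvergent forms and the Eisenstein series $E_2$. If $s$ or $s+k-1$ is a non-negative integer, the twist belongs to this ring. The other twists are algebraically independent over it as soon as they are linearly independent over $\C_p$. No assumption is made on the prime, the weights or the action of the Hecke operators.
\end{abstract}

\tableofcontents

\section{Introduction.}

In their 1995 article ``$E_2$, $\Theta$, and overconvergence'' (see \cite{CGJ}), Coleman, Gouv\^ea and Jochnowitz proved that the Eisenstein series $E_2$, a $p$-adic modular form by a theorem of Serre \cite{Se}, is not overconvergent, and is even transcendental over the ring of overconvergent forms. For $p=2,3$ the failure of overconvergence goes back to Koblitz \cite{Ko}. It follows that the operator $\theta=q\frac{d}{dq}$ does not preserve overconvergence. Its positive integral powers produce only one new function, however: if $f$ is overconvergent, then every $\theta^jf$ is a polynomial in $E_2$ with overconvergent coefficients. These polynomials are the nearly overconvergent forms studied by Urban \cite{Ur}.

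The construction of $p$-adic $L$-functions also uses the $p$-adic powers of $\theta$, i.e., the twists of $f$ by arbitrary characters of $\Z_p^\ast$. The values of Katz's Eisenstein measure \cite{K2} are of this kind, and so are the families appearing in the triple product $p$-adic $L$-functions of \cite{DR} and \cite{AI}. How many new functions does one obtain in this way, and which algebraic relations do they satisfy? In this article we show that, apart from the twists which are polynomials in $E_2$, they are as independent as they can be.

\medskip
\noindent
{\it Twists and their types.}

\medskip

We fix a prime $p$ and a tame level. Let $M^\dagger\subset\C_p[[q]]$ be the ring generated by the overconvergent modular forms of all $p$-adic weights and of all $p$-power levels. We record a weight character by its derivative $k\in\C_p$ at $1$. For $f=\sum a_nq^n$ overconvergent of weight $k$ and $\chi\colon\Z_p^\ast\to\C_p^\ast$ a continuous character with $\chi'(1)=s$, we call
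$$
\chi(\theta)f:=\sum_{p\nmid n}\chi(n)a_nq^n
$$
a {\it twist}, and we call the unordered pair $\bs=\{s,\,s+k-1\}$ its {\it type}. (Definition \ref{def:twist} allows slightly more general functions than characters.) A type is {\it terminating} if one of its entries lies in $\N=\{0,1,2,\ldots\}$, and {\it divergent} otherwise. Let $\cT_\bs$ be the $\C_p$-vector space spanned by the twists of type $\bs$.

\medskip
\noindent
{\it Algebraic relations.}

\begin{theorem}\label{thm:main}
a) The sum of the spaces $\cT_\bs$, over all types $\bs$, is direct.

b) A non-zero twist of terminating type is a polynomial in $E_2$ with coefficients in $M^\dagger$. Its degree is the smallest entry of the type which lies in $\N$.

c) Let $g_1,\ldots,g_r$ be twists of divergent types. If they are linearly independent over $\C_p$, then they are algebraically independent over $M^\dagger[E_2]$.
\end{theorem}

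Part (c) is the main point. For example, let $\Delta=\sum\tau(n)q^n$. The series $\sum_{p\nmid n}\tau(n)n^{-j}q^n$ has type $\{-j,11-j\}$. It is a polynomial in $E_2$ for every integer $j\le 11$, whereas the series with $j=12,13,\ldots$ are algebraically independent over $M^\dagger[E_2]$. The theorem also shows that the members of divergent type of Katz's two variable Eisenstein family are algebraically independent (Corollary \ref{cor:eisenstein}). Moreover, a non-zero twist whose type has no entry in $\Z$ satisfies no algebraic differential equation over $M^\dagger[E_2]$ (Corollary \ref{cor:single}).

\medskip
\noindent
{\it The method of proof.}

\medskip

A twist is the restriction to the unit root splitting of a rigid analytic function of a variable splitting of the Hodge filtration, and this function is defined beyond the ordinary locus. As the unit root splitting itself does not overconverge, every algebraic relation among twists persists when the splitting is moved. On $q$-expansions, moving the splitting by $X$ leaves $M^\dagger$ fixed and replaces a twist $\sum b_nq^n$ of type $\{s_1,s_2\}$ by
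$$
\sum_{n\ge1} b_n\cdot{}_2F_0\Bigl(-s_1,-s_2;\frac Xn\Bigr)\,q^n .
$$
This is Theorem \ref{thm:completion}. The resulting identities are identities of formal power series, so we may read them over $\C$. There the series ${}_2F_0$ diverges unless it terminates, and the Stokes phenomenon of the $n$-th coefficient has size $e^{-n/X}$. Since these exponentials are independent, we can differentiate an algebraic relation with respect to one Fourier coefficient at a time. This turns it into a linear relation.

\bigskip
\noindent
The analytic continuation of twists was discovered by Andreatta and Iovita \cite{AI}, who constructed $p$-adic powers of the Gauss--Manin connection under some conditions on the weights and found the $q$-expansion displayed above. Graham, Pilloni and Rodrigues Jacinto \cite{GPR} removed these conditions by letting all locally analytic functions of the connection act. Proposition \ref{prop:iteration} is a form of their theorem. We prove it in the coordinates we need, following their idea of perturbing the action of $\theta$ on the Igusa tower. Part (b) of Theorem \ref{thm:main} is a direct consequence of these constructions; the overconvergence of $\theta^{1-k}f$ for integers $k\le0$ is due to Coleman \cite{Co}. Our use of the Stokes phenomenon is an instance of Ramis's theorem that Stokes operators are differential Galois automorphisms (see \cite[Ch.~8]{PS}), or of \'Ecalle's alien derivations \cite{Ec}.

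When $f$ is an eigenform, Pan \cite{Pa} and Howe \cite{Ho} related overconvergence to the Hodge--Tate--Sen weights of the associated Galois representation. This gives another way to see that most twists of an eigenform are not overconvergent. As far as we know, Theorem \ref{thm:main}(c) is new already for $r=1$ and $f$ a classical eigenform. We point out that it is a statement about functions: it says nothing about the transcendence of their values, nor about the relations among the overconvergent forms themselves.

\section{Overconvergent modular forms and their twists.}

\subsection{The Igusa tower.}\label{sec:igusa}

Fix a prime $p$ and an integer $N\ge5$ prime to $p$; forms of smaller tame level are viewed at such a level. All rigid spaces are over $\C_p$. For a power series with bounded coefficients we put $\|\sum a_nq^n\|:=\sup|a_n|$.

For $\nu\ge1$ let $X_\nu$ be the compactified modular curve classifying elliptic curves with an embedding of $\mu_{Np^\nu}$, and let $\omega$ be its modular sheaf. Let $\Ig_\nu\subset X_\nu$ be the connected component of the ordinary locus (cuspidal discs included) which contains the cusp $\infty$, and set $R_\nu:=\cO(\Ig_\nu)$.

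Put $t:=\prod_i(j-j_i)^{-1}$, where the $j_i$ lift the supersingular $j$-invariants, so that the ordinary locus is $\{|t|\le1\}$. If $\eta_0\in p^\Q$ is larger than $1$ and close enough to $1$, the theory of the canonical subgroup provides an open and closed subspace $U_{\eta_0}$ of $\{|t|\le\eta_0\}\subset X_\nu$ which meets the ordinary locus in $\Ig_\nu$. For $\eta\in p^\Q\cap[1,\eta_0]$ let $U_\eta:=U_{\eta_0}\cap\{|t|\le\eta\}$; thus $U_1=\Ig_\nu$. The ring $\cO(U_{\eta_0})$ is finite and flat, hence free, over the ring of functions on the disc $|t|\le\eta_0$. If $(v_j)$ is a basis, the functions on $U_\eta$ are the series
\begin{equation}\label{eq:basis}
\sum_{i\ge0}\sum_j c_{ij}\,t^iv_j\qquad\text{with }|c_{ij}|\,\eta^i\to0 .
\end{equation}
In particular $\cO(U_\eta)\to R_\nu$ is injective with dense image. A function or a section on $\Ig_\nu$ is {\it overconvergent} if it extends to $U_\eta$ for some $\eta>1$. We write $R_\nu^\dagger\subset R_\nu$ for the ring of overconvergent functions and $R^\dagger:=\bigcup_\nu R_\nu^\dagger$.

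We use the following known facts. For (i)--(iii) see \cite{K1} and \cite[Ch.~V]{K2}.

\begin{itemize}
\item[i.] The affinoid $\Ig_\nu$ has smooth irreducible reduction, and the $q$-expansion map is an isometry on $R_\nu$. We identify functions and forms with their $q$-expansions.

\item[ii.] Let $\cV$ be the completion of $\bigcup_\nu R_\nu$, Katz's ring of $p$-adic modular forms. The group $\Z_p^\ast$ acts on $\cV$ by isometric algebra automorphisms. For $k\in\Z$, a section of $\omega^k$ on $\Ig_\nu$ is an element of $\cV$ on which $\gamma\in1+p^\nu\Z_p$ acts by $\gamma^k$.

\item[iii.] The series $P:=E_2/12$ is a section of $\omega^2$ on the ordinary locus and satisfies $\theta P=P^2-E_4/144$. The operator $\theta-kP$ is an algebraic differential operator $\omega^k\to\omega^{k+2}$ on $X_\nu$, so it preserves overconvergence.

\item[iv.] The section $P$ is not overconvergent (\cite{Ko} for $p=2,3$ and \cite{CGJ} for $p\ge5$). By taking traces, this statement does not depend on the level.
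\end{itemize}

We say that $g\in\cV$ {\it has weight} $w\in\C_p$ if every $\gamma\in\Z_p^\ast$ close enough to $1$ acts on $g$ by $\gamma^w=\exp(w\log\gamma)$. Non-zero elements of distinct weights are linearly independent.

\subsection{Forms of $p$-adic weight.}

On the formal model of $\Ig_m$ the sheaf $\omega/p^m\omega$ has a canonical generator, whose $q$-expansion is $1$. Lifting it and approximating, we find for every $m\ge2$ an overconvergent section $A$ of $\omega$ on some $\Ig_\nu$ such that
\begin{equation}\label{eq:A}
\|A-1\|\le|p^m| .
\end{equation}
Any such $A$ generates $\omega$ on $U_\eta$ for $\eta$ close to $1$. If $k\in\C_p$ and $|kp^m|\le|p^2|$, then $A^k:=\exp(k\log A)$ is an element of $\cV$ of weight $k$. If $A'$ is a second section satisfying (\ref{eq:A}), then $(A'/A)^k$ is a unit of $R^\dagger$. The following spaces are therefore well defined.

\begin{definition}
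The space of {\it overconvergent forms of weight $k\in\C_p$} is $M_k^\dagger:=A^kR^\dagger\subset\cV$. We put $M^\dagger:=\bigoplus_kM_k^\dagger$; it is a subring of $\cV$.
\end{definition}

For $k\in\Z$ this is the usual space of overconvergent forms of level $\Gamma_1(Np^\infty)$. In general it contains the overconvergent forms whose weight is any character $\kappa$ of $\Z_p^\ast$ with $\kappa'(1)=k$. Indeed, by \cite{Pi} or \cite{AIS}, these are the $\kappa$-homogeneous functions on a neighbourhood of the Igusa tower in the total space of $\omega$, and $A$ is a section of that neighbourhood when $m$ is large.

\begin{definition}\label{def:twist}
Let $f=\sum a_nq^n\in M_k^\dagger$ and $s\in\C_p$. Let $\varphi\colon\Z_p\to\C_p$ be a locally analytic function which vanishes near $0$ and satisfies $x\varphi'(x)=s\varphi(x)$. We call
$$\varphi(\theta)f:=\sum_{n\ge1}\varphi(n)a_nq^n$$
a {\it twist of type} $\{s,s+k-1\}$. For a type $\bs=\{s_1,s_2\}$ and $d\in\Z$ we write $w(\bs):=s_1+s_2+1$ and $\bs+d:=\{s_1+d,s_2+d\}$.
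\end{definition}

A continuous character of $\Z_p^\ast$, extended by zero, is an example of such a function $\varphi$. From now on $\cT_\bs$ denotes the span of the twists of type $\bs$ in the sense of Definition \ref{def:twist}, and we prove Theorem \ref{thm:main} in this generality. Replacing $\varphi$ by $x^d\varphi$, we see that for every $d\in\Z$ the operator
\begin{equation}\label{eq:shift}
\theta^d\colon\cT_\bs\longrightarrow\cT_{\bs+d},\qquad\sum b_nq^n\longmapsto\sum n^db_nq^n,
\end{equation}
is an isomorphism.

\subsection{A technical lemma.}

\begin{lemma}\label{lemma:newton}
Let $\xi\in R_\nu$ with $\|\xi\|<1$. Suppose that $H(\xi)=0$ for some $\eta>1$ and some non-zero $H\in\cO(U_\eta)\langle T\rangle$. Then $\xi\in R_\nu^\dagger$.
\end{lemma}

\begin{proof}
The Taylor expansion of $H$ at $\xi$, computed in $R_\nu\langle T\rangle$, is not zero. Replacing $H$ by one of its derivatives we may assume that $H(\xi)=0$ and $H'(\xi)\neq0$. We scale $H$ so that its coefficients are bounded by $1$ on $U_\eta$.

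Put $\delta:=\|H'(\xi)\|\le1$. Since the reduction of $\Ig_\nu$ is irreducible, $|H'(\xi)|=\delta$ outside finitely many residue discs. Choose a non-constant monic polynomial $h\in\cO_{\C_p}[t]$ such that $|h|<1$ on these discs, and set $V_\eta:=U_\eta\cap\{|h|\ge1\}$. We have $U_\eta\cap\{|h|\le1\}=\Ig_\nu$. Hence $\{\Ig_\nu,V_\eta\}$ is a Laurent covering of $U_\eta$, with intersection $V_1$.

Choose $\xi_0\in R_\nu^\dagger$ with $\|\xi-\xi_0\|<\delta^2$. On $V_1$ we have
$$|\xi_0|<1,\qquad|H'(\xi_0)|=\delta,\qquad|H(\xi_0)|<\delta^2 .$$
After moving $\eta$ closer to $1$, the function $\xi_0$ is defined on $V_\eta$ and bounded there by $1$, the function $H'(\xi_0)$ is invertible on $V_\eta$, and $\epsilon:=H(\xi_0)/H'(\xi_0)^2$ has supremum norm $<1$ on $V_\eta$. Now
$$
H'(\xi_0)^{-2}\,H\bigl(\xi_0+H'(\xi_0)u\bigr)=\epsilon+u+u^2G(u),
$$
where $G\in\cO(V_\eta)\langle u\rangle$ has coefficients bounded by $1$. By Hensel's lemma this series has a unique zero $u$ of norm $<1$ in $\cO(V_\eta)$, and likewise in $\cO(V_1)$. In $\cO(V_1)$ that zero is $(\xi-\xi_0)/H'(\xi_0)$. Thus the restriction of $\xi$ to $V_1$ extends to $V_\eta$, and by gluing $\xi$ extends to $U_\eta$.
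\end{proof}

\section{Preliminaries on confluent hypergeometric series.}

\subsection{Formal properties.}

For a pair $\bs=\{s_1,s_2\}$ of elements of a field of characteristic $0$ we set
$$
W_\bs(x):={}_2F_0(-s_1,-s_2;x)=\sum_{i\ge0}i!\binom{s_1}{i}\binom{s_2}{i}x^i .
$$
If $\bs$ is terminating, $W_\bs$ is a polynomial whose degree is the smallest entry of $\bs$ lying in $\N$. If $\bs$ is divergent and has complex entries, $W_\bs$ has radius of convergence $0$. Write $w=w(\bs)$. Comparing coefficients gives
\begin{equation}\label{eq:raising}
\Bigl(1+wx-x^2\frac{d}{dx}\Bigr)W_\bs=W_{\bs+1},
\end{equation}
and shows that $W_\bs$ is a solution of
\begin{equation}\label{eq:ode}
x^2y''+\bigl((2-w)x-1\bigr)y'+s_1s_2\,y=0 .
\end{equation}
The substitution $y=e^{-1/x}x^wv$ turns (\ref{eq:ode}) into
$$x^2v''+\bigl((2+w)x+1\bigr)v'+(1+s_1)(1+s_2)v=0 .$$
Hence a second formal solution of (\ref{eq:ode}) is
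$$
e^{-1/x}x^w\,W_\bs^\ast(x),\qquad W_\bs^\ast(x):=W_{\{-1-s_1,-1-s_2\}}(-x).
$$
Note that $W^\ast_\bs(0)=1$.

\begin{lemma}\label{lemma:independentW}
For fixed $w$, the series $W_\bs$ with $w(\bs)=w$ are linearly independent.
\end{lemma}

\begin{proof}
By (\ref{eq:ode}) they are eigenvectors of $x^2\frac{d^2}{dx^2}+((2-w)x-1)\frac{d}{dx}$ with eigenvalues $-s_1s_2$. These eigenvalues are distinct, since $s_1+s_2$ is fixed.
\end{proof}

\subsection{The Stokes phenomenon.}

In this subsection the base field is $\C$. We use the basic properties of Borel summation (see \cite{Ba} or \cite[Ch.~7]{PS}). The Laurent series which are Borel summable in a given direction form a differential algebra. Summation is a homomorphism of differential algebras which is the identity on Laurent polynomials. The sum is holomorphic near $0$ in every closed subsector of the open half plane bisected by the direction, and has the given series as its asymptotic expansion there.

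We write $\Sigma_+$ and $\Sigma_-$ for summation in the directions $\pi/4$ and $-\pi/4$. We regard the sums as germs at $0$ of functions on the positive real axis.

\begin{lemma}\label{lemma:jump}
Let $\bs$ be divergent. The series $W_\bs$ and $W^\ast_\bs$ are summable in both directions, $\Sigma_+W_\bs^\ast=\Sigma_-W_\bs^\ast$, and
$$
\Sigma_+W_\bs-\Sigma_-W_\bs=c_\bs\,e^{-1/x}x^{w(\bs)}\,\Sigma_-W_\bs^\ast
$$
for a constant $c_\bs\neq0$.
\end{lemma}

\begin{proof}
The Borel transform of $W_\bs$ is the Gauss function ${}_2F_1(-s_1,-s_2;1;\zeta)$, which is holomorphic off $[1,\infty)$ and has polynomial growth at infinity. So $W_\bs$ is summable in every direction except that of the positive real axis. In the same way $W^\ast_\bs$ is summable in every direction except that of the negative real axis, and its two sums agree.

The functions $\Sigma_-W_\bs$ and $e^{-1/x}x^{w(\bs)}\Sigma_-W^\ast_\bs$ are non-zero solutions of (\ref{eq:ode}) which tend to $1$ and to $0$ as $x\to0^+$, so they form a basis of solutions. The solution $\Sigma_+W_\bs-\Sigma_-W_\bs$ tends to $0$, hence is a multiple of the second one. If it were zero, the sums of $W_\bs$ in the directions in $(0,2\pi)$ would glue to a single-valued bounded function on a punctured disc. Then $W_\bs$ would converge, which is not the case.
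\end{proof}

\begin{proposition}\label{prop:stokes}
Let $\bs_1,\ldots,\bs_r$ be divergent types, not necessarily distinct, and write $w_i,W_i,W_i^\ast,c_i$ for the objects attached to $\bs_i$. Let $\Phi$ be a polynomial over $\C[X]$ in finitely many of the variables $y_{i,n}$ ($1\le i\le r$, $n\ge1$). Suppose that $\Phi$ vanishes at the point ${\bf W}:=\bigl(W_i(X/n)\bigr)_{i,n}$. Then, for every $n\ge1$ and every $w\in\C$,
$$
\sum_{i\,:\,w_i\in w+\Z}c_i\,\Bigl(\frac Xn\Bigr)^{w_i-w}\,W_i^\ast\Bigl(\frac Xn\Bigr)\,\frac{\partial\Phi}{\partial y_{i,n}}({\bf W})=0\qquad\text{in }\C((X)).
$$
\end{proposition}

\begin{proof}
Adjoin to $\C((X))$ a variable $E$ and symbols $X^u$, for $u\in\C$, subject to $X^uX^{u'}=X^{u+u'}$ and $X^1=X$. The resulting ring is
\begin{equation}\label{eq:formalring}
\bigoplus_{j\ge0}\ \bigoplus_{u\in\C/\Z}E^jX^u\,\C((X)).
\end{equation}
Let $\cF$ be the subring of elements whose components are summable in the two directions $\pm\pi/4$. Sending $E$ to $e^{-1/X}$ and $X^u$ to $e^{u\log X}$ extends $\Sigma_+$ and $\Sigma_-$ to ring homomorphisms on $\cF$.

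These homomorphisms are injective. Indeed, take a non-zero element of $\cF$. Let $E^j$ be the lowest power of $E$ occurring in it, and let $\sigma$ be the least real part of an exponent of $X$ in the coefficient of $E^j$. After multiplication by $e^{j/X}X^{-\sigma}$, the image of our element equals $o(1)$ plus a non-trivial finite linear combination of purely imaginary powers of $X$. Such a function does not tend to $0$ as $X\to0^+$.

Put $z_{i,n}:=c_i\,n^{-w_i}E^nX^{w_i}W_i^\ast(X/n)\in\cF$ and ${\bf z}:=(z_{i,n})$. By Lemma \ref{lemma:jump},
$$\Sigma_+({\bf W}+j{\bf z})=\Sigma_-\bigl({\bf W}+(j+1){\bf z}\bigr)\qquad\text{for all }j\in\N .$$
Since $\Sigma_-$ is injective, the equation $\Phi({\bf W}+j{\bf z})=0$ implies $\Phi({\bf W}+(j+1){\bf z})=0$. It therefore holds for all $j\in\N$. As it is polynomial in $j$, its linear term vanishes:
$$\sum_{i,n}z_{i,n}\,\frac{\partial\Phi}{\partial y_{i,n}}({\bf W})=0 .$$
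The proposition follows by taking the component of $E^nX^w$ in (\ref{eq:formalring}).
\end{proof}

\section{Powers of the Gauss--Manin connection. The completion map.}

Let $\cN\subset\C_p[[q]]$ be the algebra generated by $M^\dagger$, by $P$ and by all the twists. In this section we prove:

\begin{theorem}\label{thm:completion}
Every twist of type $\bs$ lies in $\cV$ and has weight $w(\bs)$. There is a unique homomorphism of $\C_p$-algebras $\cN\to\C_p[[X,q]]$, written $g\mapsto\widehat g$, such that $\widehat f=f$ for $f\in M^\dagger$, $\widehat P=P+X$ and
\begin{equation}\label{eq:completion}
\widehat g=\sum_{n\ge1}b_n\,W_\bs\Bigl(\frac Xn\Bigr)q^n\qquad\text{for }g=\sum_{n\ge1}b_nq^n\in\cT_\bs .
\end{equation}
\end{theorem}

We call $\widehat g$ the {\it completion} of $g$. Setting $X=0$ in $\widehat g$ gives back $g$. Until the theorem is proved, a twist is understood to come with a chosen type, so that (\ref{eq:completion}) defines $\widehat g$.

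\subsection{The connection in local coordinates.}

A {\it chart of depth $m\ge2$} consists of a level $\nu$, an overconvergent section $A$ of $\omega$ on $\Ig_\nu$ satisfying (\ref{eq:A}), and a function $e\in R_\nu^\dagger$ such that
$$
\xi:=p^{-2m}\bigl(A^{-2}P-e\bigr)\in R_\nu
$$
satisfies $\|\xi\|<1$. Charts of every depth exist because $R_\nu^\dagger$ is dense in $R_\nu$, and we are free to increase $\nu$. By fact (iv) of \S\ref{sec:igusa},
\begin{equation}\label{eq:notoc}
\xi\notin R^\dagger_\nu .
\end{equation}

Fix a chart. By fact (iii), the derivation $\partial:=A^{-2}\theta$ and the functions
$$b:=A^{-3}(\theta A-PA),\qquad c:=A^{-4}E_4/144$$
are overconvergent. We take $\eta_0$ so close to $1$ that $\partial$, $b$, $c$ and $e$ are defined on $U_{\eta_0}$. For $1\le\eta\le\eta_0$ put
$$
B_\eta:=\cO(U_\eta)\langle T,S\rangle,\qquad Y:=e+p^{2m}T,\qquad Z:=1+p^mS .
$$
Here $Y$ parametrizes splittings of the Hodge filtration close to the unit root splitting, and $Z$ parametrizes generators of $\omega$ close to the canonical ones. The Gauss--Manin connection is the continuous derivation $\nabla$ of $B_\eta$ defined by
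$$
\nabla|_{\cO(U_\eta)}=Z^2\partial,\qquad\nabla Z=Z^3(b+Y),\qquad\nabla Y=-Z^2(Y^2+2bY+c).
$$
Only these formulas will be used. They give $\nabla(Z^2Y)=Z^4(Y^2-c)$.

Let $\cC$ be the Banach algebra of power series in $q$ with bounded coefficients in the Tate algebra $\C_p\langle p^{-2m}X,\ p^{-m}(\lambda-1)\rangle$, endowed with the supremum norm. Define $\iota\colon B_1\to\cC$ to be the $q$-expansion map on $R_\nu$, together with
$$
\iota(T)=\xi+A^{-2}\frac{X}{p^{2m}},\qquad\iota(S)=\frac{A-1}{p^m}+A\,\frac{\lambda-1}{p^m}.
$$
Thus $\iota(Z)=\lambda A$ and $\iota(Z^2Y)=\lambda^2(P+X)$. Finally consider the derivation
$$
D:=\lambda^2\Bigl(\theta+X\lambda\frac{\partial}{\partial\lambda}-X^2\frac{\partial}{\partial X}\Bigr)
$$
of $\cC$.

\begin{lemma}\label{lemma:iota}
The map $\iota$ is an isometry for the supremum norm on $B_1$. Moreover $\iota\circ\nabla=D\circ\iota$ and $\|D-\theta\|\le|p^m|$.
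\end{lemma}

\begin{proof}
The map $\iota$ is the composite of the isometric inclusion $B_1\subset\cV\langle T,S\rangle$ with an affine change of variables which is invertible over the unit ball of $\cV$. This gives the first claim.

It suffices to check the second on $R_\nu$, on $Z$ and on $Z^2Y$. For $g\in R_\nu$ we have $Dg=\lambda^2\theta g=\iota(Z^2\partial g)$. Next,
\begin{align*}
D(\lambda A)&=\lambda^3(\theta A+XA)=\iota\bigl(Z^3(b+Y)\bigr),\\
D\bigl(\lambda^2(P+X)\bigr)&=\lambda^4\bigl(\theta P+2PX+X^2\bigr)=\iota\bigl(Z^4(Y^2-c)\bigr),
\end{align*}
where the last equality uses $\theta P=P^2-E_4/144$.

For the last claim, $\theta$ has norm at most $1$, while the operators $\lambda^2-1$, $X\lambda\,\partial/\partial\lambda$ and $X^2\partial/\partial X$ have norm at most $|p^m|$.
\end{proof}

\subsection{Locally analytic functions of $\nabla$.}

The next result is the version of the iteration theorems of \cite{AI} and \cite{GPR} that we need.

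\begin{proposition}\label{prop:iteration}
Let $g$ be a twist of type $\bs$ and put $w=w(\bs)$. For every chart of sufficiently large depth, after increasing $\nu$, there are $\eta>1$ and $H_g\in\cO(U_\eta)\langle T\rangle$ such that
\begin{equation}\label{eq:Hg}
\widehat g=A^w\,\iota(H_g).
\end{equation}
\end{proposition}

\begin{proof}
Write $g=\varphi(\theta)f$ as in Definition \ref{def:twist}, so that $\bs=\{s,s+k-1\}$ and $w=k+2s$. Choose $h\in\N$ such that $\varphi$ is given by a convergent power series on each disc $i+p^h\cO_{\C_p}$ with $i\in\Z_p$. Put
$$
Q(x):=\prod_{i=0}^{p^{h+1}-1}(x-i),\qquad\rho:=\bigl|(p^{h+1})!\bigr| .
$$
We have $|Q|\le\rho$ on $\Z_p$, and the affinoid $\{|Q|\le p\rho\}$ is the union of the discs $i+p^h\cO_{\C_p}$. Hence, on this affinoid,
\begin{equation}\label{eq:Qexpansion}
\varphi=\sum_{j\ge0}\varphi_j\,Q^j,
\end{equation}
where the $\varphi_j$ are polynomials of degree $<p^{h+1}$ whose Gauss norms satisfy $\|\varphi_j\|(p\rho)^j\to0$.

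Take $m$ so large that $|p^m|\le\rho$ and that $|kp^m|$ and $|wp^m|$ are at most $|p^2|$. Fix a chart of depth $m$. After increasing $\nu$ and decreasing $\eta_0$ we have $f=A^kf_0$ with $f_0\in\cO(U_{\eta_0})$.

\smallskip
{\it Step 1: the operator $\varphi(\nabla)$.}\enspace The operator $Q(\theta)$ multiplies the coefficient of $q^n$ by $Q(n)$, so its norm on $\cC$ is at most $\rho$. By Lemma \ref{lemma:iota} the same bound holds for $Q(D)$ on $\cC$, and therefore for $Q(\nabla)$ on $B_1$.

By (\ref{eq:basis}), we can define a Banach norm $|\cdot|_\eta$ on $B_\eta$ by declaring the monomials $t^iv_jT^aS^{a'}$ orthogonal, of norm $\eta^i$. On $B_1$ this norm is equivalent to the supremum norm. Hence there is an integer $M\ge1$ such that $L:=Q(\nabla)^M$ satisfies $|L|_1<(p\rho)^M$. The operator $L$ is bounded on each $B_\eta$, and its matrix $(L_{\alpha\beta})$ in the basis of monomials does not depend on $\eta$. If $i(\alpha)$ denotes the exponent of $t$ in the monomial $\alpha$, then
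$$|L|_\eta=\sup_{\alpha,\beta}|L_{\alpha\beta}|\,\eta^{i(\alpha)-i(\beta)} .$$
It follows that $|L|_\eta\le|L|_1^{1-\epsilon}\,|L|_{\eta_0}^{\epsilon}$ for $\eta=\eta_0^\epsilon$ and $0\le\epsilon\le1$. We may thus fix $\eta>1$ such that $|L|_\eta\le(p\rho)^M$, and then $|Q(\nabla)^j|_\eta=O\bigl((p\rho)^j\bigr)$.

Substituting $\nabla$ and $D$ in (\ref{eq:Qexpansion}) now gives convergent series of operators $\varphi(\nabla)$ on $B_\eta$ and $\varphi(D)$ on $\cC$. The element $F:=\varphi(\nabla)(Z^kf_0)$ of $B_\eta$ satisfies
$$\iota(F)=\varphi(D)(\lambda^kf).$$

\smallskip
{\it Step 2: the $q$-expansion.}\enspace On the coefficient of $q^n$ the operator $D$ acts as
$$D_n:=\lambda^2\Bigl(n+X\lambda\frac{\partial}{\partial\lambda}-X^2\frac{\partial}{\partial X}\Bigr).$$
Give $\lambda-1$ degree $1$ and $X$ degree $2$, and work modulo the ideal of series all of whose terms have degree at least $d$, for an arbitrary $d$. The operator $D_n-n$ raises degrees, so it is nilpotent on this finite dimensional quotient. Consequently $\varphi(D_n)$ is computed there by the Taylor series of $\varphi$ at $n$. That series is $0$ for $n=0$, and it is $\varphi(n)(x/n)^s$ for $n\ge1$. We claim that for $n\ge1$
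\begin{equation}\label{eq:binomial}
\sum_{i\ge0}\binom si\Bigl(\frac{D_n}{n}-1\Bigr)^i\lambda^k=\lambda^{k+2s}\,W_{\{s,s+k-1\}}\Bigl(\frac Xn\Bigr).
\end{equation}
In our quotient both sides are polynomials in $s$, so it suffices to treat $s\in\N$. The left hand side is then $(D_n/n)^s\lambda^k$, and (\ref{eq:binomial}) follows by induction from (\ref{eq:raising}) and $W_{\{0,k-1\}}=1$. Since $d$ was arbitrary, we conclude that $\iota(F)=\lambda^w\,\widehat g$.

\smallskip
{\it Step 3: homogeneity.}\enspace Put $H_g:=Z^{-w}F\in B_\eta$. Then $\iota(H_g)=A^{-w}\widehat g$ does not depend on $\lambda$. The map $\iota$ is injective and carries $\partial/\partial S$ to $p^mA^{-1}\partial/\partial\lambda$. Hence $H_g$ does not depend on $S$, i.e., it lies in $\cO(U_\eta)\langle T\rangle$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:completion}.}

Setting $X=0$ in (\ref{eq:Hg}) gives $g=A^wH_g(\xi)$ with $H_g(\xi)\in R_\nu$. So a twist of type $\bs$ lies in $\cV$ and has weight $w(\bs)$.

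Formula (\ref{eq:Hg}) also holds for the other generators of $\cN$. For $f\in M_k^\dagger$ we take $w=k$ and $H_f=A^{-k}f$. For $P$ we take $w=2$ and $H_P=e+p^{2m}T$.

Let $g_1,\ldots,g_r$ be generators of these three kinds and let $\Phi\in\C_p[y_1,\ldots,y_r]$ satisfy $\Phi(g_1,\ldots,g_r)=0$. We must show that $\Phi(\widehat g_1,\ldots,\widehat g_r)=0$. Give $y_i$ the weight of $g_i$. As elements of $\cV$ of distinct weights are linearly independent, we may assume that $\Phi$ is homogeneous, say of weight $w$. Choose a chart and a radius $\eta>1$ for which (\ref{eq:Hg}) holds for all the $g_i$, and put
$$H:=\Phi(H_{g_1},\ldots,H_{g_r})\in\cO(U_\eta)\langle T\rangle .$$
Then $\Phi(\widehat g_1,\ldots,\widehat g_r)=A^w\iota(H)$. Setting $X=0$ we find that $H(\xi)=0$. By Lemma \ref{lemma:newton} and (\ref{eq:notoc}) this forces $H=0$, and the theorem follows. \qed

\section{Algebraic relations among twists.}

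\subsection{Linear relations. The case of terminating type.}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Suppose that $\sum_ig_i=0$, where $g_i=\sum_nb_{i,n}q^n\in\cT_{\bs_i}$ and the types $\bs_i$ are distinct. Since $g_i$ has weight $w(\bs_i)$, we may assume that all the $w(\bs_i)$ are equal. Taking completions gives $\sum_ib_{i,n}W_{\bs_i}=0$ for every $n\ge1$. By Lemma \ref{lemma:independentW} all the $b_{i,n}$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
For $h_i\in M^\dagger$ the completion of $\sum_ih_iP^i$ is $\sum_ih_i(P+X)^i$. This shows again that $P$ is transcendental over $M^\dagger$. It also shows that the degree in $P$ of an element of $M^\dagger[P]$ is the degree in $X$ of its completion.

Let $g$ be a non-zero twist of terminating type $\bs$, and let $d$ be the smallest entry of $\bs$ lying in $\N$. By (\ref{eq:completion}), $\widehat g$ is a polynomial in $X$ of degree exactly $d$. By (\ref{eq:Hg}) and the injectivity of $\iota$, the series $H_g$ is a polynomial in $T$. Therefore
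$$g=A^{w(\bs)}H_g\bigl(p^{-2m}(A^{-2}P-e)\bigr)$$
lies in $M^\dagger[P]$, and its degree is $d$.
\end{proof}

\subsection{The case of divergent type.}

We now prove Theorem \ref{thm:main}(c). Let $g_i=\sum_nb_{i,n}q^n$, for $1\le i\le r$, be linearly independent twists of divergent types $\bs_i$. Put $w_i=w(\bs_i)$ and $W_i=W_{\bs_i}$. Suppose that the $g_i$ are algebraically dependent over $M^\dagger[P]$.

The completion map is injective and sends $M^\dagger[P]$ into $\C_p[X][[q]]$. Hence there is a non-zero polynomial $\Psi$ in $y_1,\ldots,y_r$, with coefficients in $\C_p[X][[q]]$, such that
\begin{equation}\label{eq:Psi}
\Psi(\widehat g_1,\ldots,\widehat g_r)=0 .
\end{equation}
Choose $\Psi$ of minimal total degree and write
$$
\frac{\partial\Psi}{\partial y_i}(\widehat g_1,\ldots,\widehat g_r)=\sum_{l\ge0}d_{i,l}(X)\,q^l,\qquad d_{i,l}\in\C_p[[X]] .
$$
By minimality there are $i_0$ and $l$ with $d_{i_0,l}\neq0$. We fix them and set
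$$w:=w_{i_0},\qquad I:=\{i\ :\ w_i\in w+\Z\},\qquad u_i:=w_i-w\in\Z\quad\text{for }i\in I .$$

Choose an isomorphism of fields $\C_p\cong\C$ and use it to identify the two fields. This respects identities between formal power series, as well as the condition that a type be divergent.

Let $n\ge1$. Substitute $\sum_{n'\ge1}b_{i,n'}\,y_{i,n'}\,q^{n'}$ for $y_i$ in $\Psi$, and let $\Phi$ be the coefficient of $q^{l+n}$ in the result. It is a polynomial over $\C[X]$ in the variables $y_{i,n'}$ with $n'\le l+n$. By (\ref{eq:Psi}) it vanishes at the point ${\bf W}$ of Proposition \ref{prop:stokes}, and the chain rule gives
$$\frac{\partial\Phi}{\partial y_{i,n}}({\bf W})=b_{i,n}\,d_{i,l}(X).$$
That proposition therefore yields
\begin{equation}\label{eq:linear}
\sum_{i\in I}c_i\,n^{-u_i}b_{i,n}\,W_i^\ast\Bigl(\frac Xn\Bigr)\,X^{u_i}d_{i,l}(X)=0\qquad\text{for every }n\ge1 .
\end{equation}

Let $\mu$ be the least order in $X$ of the Laurent series $X^{u_i}d_{i,l}$, for $i\in I$, and let $\gamma_i$ be the coefficient of $X^\mu$ in $X^{u_i}d_{i,l}$. The $\gamma_i$ do not depend on $n$ and are not all zero. As $W_i^\ast(0)=1$, the coefficient of $X^\mu$ in (\ref{eq:linear}) is $\sum_{i\in I}c_i\gamma_i\,n^{-u_i}b_{i,n}$. Thus
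\begin{equation}\label{eq:final}
\sum_{i\in I}c_i\gamma_i\,\theta^{-u_i}g_i=0 .
\end{equation}

By (\ref{eq:shift}) the series $\theta^{-u_i}g_i$ lies in $\cT_{\bs_i-u_i}$, and $w(\bs_i-u_i)=w-u_i$. So the type $\bs_i-u_i$ determines $u_i$. By Theorem \ref{thm:main}(a), the terms of (\ref{eq:final}) with a given value $u$ of $u_i$ add up to zero. Applying $\theta^u$ we obtain
$$\sum_{i\in I,\ u_i=u}c_i\gamma_i\,g_i=0\qquad\text{for every }u\in\Z .$$
The $g_i$ are linearly independent and the $c_i$ are non-zero by Lemma \ref{lemma:jump}. Hence all the $\gamma_i$ vanish. This contradiction proves Theorem \ref{thm:main}(c). \qed

\subsection{Applications.}

We first describe a single twist.

\begin{corollary}\label{cor:single}
Let $g$ be a non-zero twist of type $\bs=\{s,s+k-1\}$.

a) It is overconvergent if $s=0$ or $s=1-k$, and it is transcendental over $M^\dagger$ otherwise.

b) It is algebraic over $M^\dagger[E_2]$ if and only if $\bs$ has an entry in $\N$.

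c) It satisfies an algebraic differential equation over $M^\dagger[E_2]$, for the derivation $\theta$, if and only if $\bs$ has an entry in $\Z$.
\end{corollary}

\begin{proof}
Claims (a) and (b) follow from parts (b) and (c) of Theorem \ref{thm:main}. If $\bs$ has an entry in $\Z$, then $\bs+j$ is terminating for large $j$, so $\theta^jg\in M^\dagger[E_2]$. Otherwise the types $\bs+j$, for $j\in\Z$, are distinct and divergent. The series $\theta^jg$ are then linearly independent by Theorem \ref{thm:main}(a), and algebraically independent by Theorem \ref{thm:main}(c).
\end{proof}

The Hecke operators $T_\ell$, for primes $\ell\nmid Np$, act on $\cV$, and eigenvectors with distinct systems of eigenvalues are linearly independent. Theorem \ref{thm:main}(c) therefore gives:

\begin{corollary}\label{cor:eigenforms}
Twists of divergent types which are Hecke eigenforms, with pairwise distinct systems of eigenvalues, are algebraically independent over $M^\dagger[E_2]$.
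\end{corollary}

Finally, for continuous characters $\chi_1,\chi_2\colon\Z_p^\ast\to\C_p^\ast$ with $\chi_1\chi_2(-1)=-1$, consider the member
$$
E_{\chi_1,\chi_2}:=\sum_{p\nmid n}\Bigl(\sum_{d_1d_2=n}\chi_1(d_1)\chi_2(d_2)\Bigr)q^n
$$
of Katz's two variable Eisenstein family. It depends only on the unordered pair $\{\chi_1,\chi_2\}$.

\begin{corollary}\label{cor:eisenstein}
If $\chi_1'(1)$ or $\chi_2'(1)$ lies in $\N$, then $E_{\chi_1,\chi_2}\in M^\dagger[E_2]$. The series attached to the remaining unordered pairs are algebraically independent over $M^\dagger[E_2]$.
\end{corollary}

\begin{proof}
After exchanging $\chi_1$ and $\chi_2$ if necessary, the even character $\kappa(x):=x\chi_1(x)\chi_2(x)^{-1}$ is non-trivial. The ordinary Eisenstein series of weight $\kappa$ is overconvergent (see \cite{CM}), and its $n$-th coefficient is $\sum_{d\mid n}\kappa(d)d^{-1}$ for $p\nmid n$. Its twist by $\chi_2$ is $E_{\chi_1,\chi_2}$, which therefore has type $\{\chi_1'(1),\chi_2'(1)\}$. The first claim follows from Theorem \ref{thm:main}(b).

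The series $E_{\chi_1,\chi_2}$ is an eigenform with $T_\ell$-eigenvalue $\chi_1(\ell)+\chi_2(\ell)$. These eigenvalues determine $\{\chi_1,\chi_2\}$, by Dirichlet's theorem and the linear independence of characters. The second claim now follows from Corollary \ref{cor:eigenforms}.
\end{proof}

\end{document}
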